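\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\gh{\mathfrak{h}}
\def\gE{\mathfrak{E}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\rd{\mathrm{d}}
\def\ri{\mathrm{i}}
\def\dG{\mathrm{d}\Gamma}
\def\I{\mathbf{1}}
\def\hH{\widehat H}
\DeclareMathOperator{\tr}{tr}

\title[Moseley's Law]{The X-Ray Spectrum of Heavy Atoms: Moseley's Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive Moseley's law from the many-electron Hamiltonian, both for no-pair operators in the Furry picture with $Z/c<1$ and for Schr\"odinger operators. As $Z\to\infty$, a transition between two inner levels has the frequency $A(Z-\sigma)^2+o(Z)$. The screening constant $\sigma$ is given by an explicit formula and does not depend on the state of the outer electrons. More generally, the shell model with its multiplet splittings becomes exact for any fixed number of inner vacancies. We also determine the binding energies of the inner electrons, which contain an additional term of order $Z^{4/3}$.
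\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The oldest law on the dependence of atoms on the nuclear charge $Z$ concerns their spectra. In 1913 Moseley \cite{Mos} found that the square root of the frequency of a characteristic X-ray line is a linear function of $Z$,
\begin{equation}\label{moseley}
\nu\approx A\,(Z-\sigma)^2 .
\end{equation}
This discovery identified the atomic number with the nuclear charge. The coefficient $A$ is a difference of hydrogenic energies, and Sommerfeld \cite{Som} explained its fine structure by relativity. The constant $\sigma$ is attributed to screening by the other electrons.

The mathematical theory of heavy atoms has concentrated on the ground state. Lieb and Simon \cite{LS} proved that Thomas--Fermi theory gives its energy to the leading order $Z^{7/3}$. The Scott correction of order $Z^2$ is due to Hughes \cite{Hu} and to Siedentop and Weikard \cite{SW}, and the term of order $Z^{5/3}$ to Fefferman and Seco \cite{FS}. Handrek and Siedentop \cite{HS} obtained the Scott correction in the Furry picture, a relativistic model whose one-electron levels are those of the Dirac equation. Fournais, Lewin, and Triay \cite{FLT} did so in Dirac--Fock theory. Close to the nucleus the ground state density tends to the hydrogenic one (Iantchenko, Lieb, and Siedentop \cite{ILS}; Merz and Siedentop \cite{MS} for the Furry picture). The energy needed to remove the outer electrons is treated in \cite{OAI}. See \cite{FMS} for a review.

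As is pointed out in \cite{HS}, the total energy of a heavy atom is mostly extrapolated or computed rather than measured. X-ray lines, by contrast, are measured directly. However, \eqref{moseley} does not follow from the results above, for three reasons. First, the screening constant appears at order $Z$, far below the remainders in these energy expansions. Second, an atom with an inner vacancy lies deep in the essential spectrum, so that the variational principle does not single it out. Third, the outer electrons shift each inner level by an amount of order $Z^{4/3}$, which is larger than the effect to be computed.

For a \emph{fixed} number of electrons and $Z\to\infty$ the repulsion is a small perturbation. This is Layzer's screening theory \cite{La,LB}; rigorous results include those of Simon \cite{Si73} on resonances and of Friesecke and Goddard \cite{FG} on low-lying levels. In a neutral atom the repulsion is as large as the total energy, and we know of no derivation of \eqref{moseley}. We give one here. It also provides, for the inner shells, an answer to Simon's request to make mathematical sense of the shell model \cite[Problem 11]{Si00}.

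\subsection{The Energy Form and Its Units}

We measure lengths in units of $1/Z$ Bohr radii and energies in units of $Z^2$ Hartree. The number $\gamma=Z/c\in[0,1)$ is kept fixed. For $\gamma>0$ let
\[
D=\gamma^{-1}\alpha\cdot p+\gamma^{-2}\beta-|x|^{-1},\qquad p=-\ri\nabla,
\]
be the Coulomb--Dirac operator in its distinguished realization \cite{Ne}, and put
\[
\gh=\I(D>0)L^2(\R^3:\C^4),\qquad h=(D-\gamma^{-2})|_\gh .
\]
For $\gamma=0$ put $\gh=L^2(\R^3:\C^2)$ and $h=p^2/2-|x|^{-1}$. The Hamiltonian on $\bigwedge^n\gh$ is defined by the quadratic form of
\begin{equation}
H=\sum_{i=1}^nh_i+g\cV,\qquad \cV=\sum_{i<j}\frac1{|x_i-x_j|},\qquad g=\frac1Z .
\end{equation}
For $\gamma>0$ this is the Furry operator of \cite{HS}. We write $E_n$ for the bottom of its spectrum. We regard $H$ as an operator on the Fock space $\cF(\gh)$ and denote by $a(u)$ the operator which annihilates an electron in the orbital $u$ (Appendix \ref{fock}).

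A sequence of normalized states $\Psi=\Psi_Z\in\bigwedge^N\gh$ is called \emph{admissible} if, as $Z\to\infty$,
\begin{equation}\label{adm}
N\to\infty,\qquad N=O(Z),\qquad \langle\Psi,H\Psi\rangle-E_N\to0 .
\end{equation}
Ground states of neutral atoms are admissible. So are all their excitations by $o(Z^2)$ Hartree, and the corresponding states of ions with a growing number of electrons.

\subsection{The Screening Operator}

Let $P=\I(h<0)$ be the projection onto all hydrogenic bound states and let $\rho^H(y)=\tr P(y,y)$. This is the density of the infinite Bohr atom \cite{HL,MS,FM}. Its electric potential is infinite, so we subtract the monopole term
\[
w(y)=1/\max\{|y|,\gamma\}.
\]
For eigenfunctions $u,u'$ of $h$ we define
\begin{equation}\label{S}
\begin{aligned}
\langle u,Su'\rangle={}&\iint u(x)^*u'(x)\Big(\frac1{|x-y|}-w(y)\Big)\rho^H(y)\,\rd x\,\rd y\\
&-\iint\frac{u(x)^*P(x,y)u'(y)}{|x-y|}\,\rd x\,\rd y .
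\end{aligned}
\end{equation}
Both integrals converge absolutely (Section \ref{s2}).

Each eigenspace of $h$ is a sum of \emph{subshells}, labeled by $(n,l,j)$ if $\gamma>0$ and by $(n,l)$ if $\gamma=0$. The subshells of one eigenspace carry inequivalent irreducible representations of the group generated by rotations and parity (and spin rotations, if $\gamma=0$). Hence the compression of $S$ to an eigenspace is a multiple of the identity on each subshell and does not couple different ones. For a normalized $u$ in a subshell we write
\[
hu=\varepsilon_uu,\qquad s_u=\langle u,Su\rangle .
\]

\subsection{Main Results}

The vector $a(u)\Psi$ describes the atom with a vacancy in $u$. The operator $a^*(u)a(v)$ fills this vacancy with an electron from $v$.

\begin{theorem}[Moseley's law]\label{t1}
Let $\gamma\in[0,1)$, let $u,v$ be normalized orbitals from two different subshells, and put
\begin{equation}\label{nu}
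\nu_Z=\varepsilon_v-\varepsilon_u+\frac{s_v-s_u}Z .
\end{equation}
For every admissible sequence, $\|a(u)\Psi\|$ and $\|a(v)\Psi\|$ tend to one, and for every $\tau>0$
\begin{equation}\label{osc}
\lim_{Z\to\infty}\ \sup_{|t|\le\tau Z}\big\|e^{\ri tH}a^*(u)a(v)e^{-\ri tH}a(u)\Psi+e^{-\ri t\nu_Z}a(v)\Psi\big\|=0 .
\end{equation}
If $\gamma=0$, the same holds, with the same $\nu_Z$, in molecules with a fixed number of further nuclei of charges $O(Z)$ whose distances from the given nucleus are $\gg Z^{-1/2}$ Bohr radii.
\end{theorem}

Property \eqref{osc} determines $\nu_Z$ up to $o(1/Z)$. It also says that the line is sharp on this scale. Indeed, the spectrum of the transition during a time $\theta=\tau Z$ is
\[
I(\nu)=\frac1{2\pi\theta}\Big\|\int_0^\theta e^{\ri\nu t}\,e^{\ri tH}a^*(u)a(v)e^{-\ri tH}a(u)\Psi\,\rd t\Big\|^2 .
\]
By \eqref{osc} and Plancherel's theorem, its $L^1$-distance from the Fej\'er kernel with center $\nu_Z$ and width $1/\theta$ tends to zero. This remains true if $\tau$ tends to infinity slowly enough. Thus, if $\varepsilon_v>\varepsilon_u$, asymptotically all the intensity is emitted at the energy, in Hartree,
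\begin{equation}\label{law}
(\varepsilon_v-\varepsilon_u)(Z-\sigma)^2+o(Z),\qquad \sigma=\frac{s_u-s_v}{2(\varepsilon_v-\varepsilon_u)} .
\end{equation}

Theorem \ref{t1} follows from a description of the dynamics of any number $k$ of vacancies. Let $\gE$ be an eigenspace of $h_1+\dots+h_k$ in $\bigwedge^k\gh$, with eigenvalue $\varepsilon$. It is finite dimensional. Let $K$ be the compression to $\gE$ of
\begin{equation}\label{K}
\sum_{i=1}^kS_i-\sum_{1\le i<j\le k}\frac1{|x_i-x_j|}.
\end{equation}
We extend $A(u_1\wedge\dots\wedge u_k)=a(u_1)\cdots a(u_k)$ antilinearly, where Slater determinants of orthonormal orbitals have norm one. Finally, we put $W=\sum_iw(x_i)$.

\begin{theorem}[Shell model]\label{t2}
Let $\gamma\in[0,1)$ and $\xi\in\gE$. For every admissible sequence $\|A(\xi)\Psi\|\to\|\xi\|$, and for every $\tau>0$
\begin{equation}\label{shell}
\lim_{Z\to\infty}\ \sup_{|t|\le\tau Z}\big\|e^{-\ri tH}A(\xi)\Psi-A\big(e^{-\ri t(\varepsilon+gK)}\xi\big)\,e^{-\ri t(H-kgW)}\Psi\big\|=0 .
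\end{equation}
\end{theorem}

In words, the vacancies decouple from the rest of the atom and move according to the finite matrix $\varepsilon+K/Z$. The rest moves as if the nuclear charge were $Z+k$. In physics these statements are known as Koopmans' approximation \cite{Ko}, multiplet theory, and the equivalent core approximation \cite{JH}.

The motion of the rest cancels in Theorem \ref{t1}. It does not cancel in the energy needed to create a vacancy. Let $B_u$ be a random variable whose law is the spectral measure of $Z^2(H-E_N)$ in the state $a(u)\Psi/\|a(u)\Psi\|$. This is the binding energy, in Hartree, of the electron in $u$. Let $v_0=-\frac73E_{\rm TF}(1)\approx1.794$ (Appendix \ref{TF}).

\begin{theorem}[Binding energies]\label{t3}
Let $N=Z$ and $\langle\Psi,H\Psi\rangle-E_Z=o(1/Z)$, and let $u$ be a normalized orbital in a subshell. If $0<\gamma<1$, then, in probability,
\begin{equation}\label{b1}
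B_u=|\varepsilon_u|Z^2-v_0Z^{4/3}+O(Z^{22/17}).
\end{equation}
If $\gamma=0$, then, in probability,
\begin{equation}\label{b2}
B_u=|\varepsilon_u|Z^2-v_0Z^{4/3}+(1-s_u)Z+o(Z).
\end{equation}
\end{theorem}

The proofs of Theorems \ref{t1} and \ref{t2} use no asymptotic formula for $E_N$. We only compare a state with modifications of itself. In Section \ref{s3} this shows that a ball of radius $R$ contains $O(R^{12/7})$ electrons, uniformly in $Z$. Since $12/7<2$, distant electrons act on a vacancy only through the monopole term $W$. Section \ref{s4} shows that the nearby electrons form the Bohr atom. In Section \ref{s5} we remove the remaining terms by averaging over the fast orbital motion, as is customary in weak coupling limits \cite{Da}.

Constants $C$ may depend on $\gamma$, on the bound for $N/Z$, and on the orbitals and polynomials that have been fixed. They never depend on $Z$.

\section{Estimates for the Hydrogenic Atom}\label{s2}

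We use the following facts from the explicit solution of the Coulomb problem \cite{Th}. The spectrum of $h$ lies in $(-1,\infty)$, and $[0,\infty)$ contains no eigenvalue. At most $C\delta^{-3/2}$ eigenvalues lie below $-\delta$, so the lowest $n$ eigenvalues sum to at least $-Cn^{1/3}$. Each eigenfunction satisfies $|u(x)|\le C|x|^{-1}e^{-|x|/C}$.

It follows that $\gE\subset\bigwedge^kP\gh$. Moreover, only finitely many $k$-tuples of eigenvalues have the sum $\varepsilon$. Otherwise there would be a sequence of such tuples in which some entries tend to zero and the others are constant. The constant entries would sum to $\varepsilon$, which is impossible since the remaining entries are negative. Thus $\dim\gE<\infty$.

Put $b=\frac12$ if $\gamma>0$ and $b=1$ if $\gamma=0$. On $\gh$ the forms $h+2$ and $1+|p|^{2b}$ are equivalent; for $0<\gamma<1$ see \cite{MM,FLT}. By the inequalities of Kato and Hardy,
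\begin{equation}\label{kato}
|p|+|x|^{-1}+|x|^{-2b}\le C(h+2)\quad\text{on }\gh .
\end{equation}
We abbreviate
\[
V_y(x)=|x-y|^{-1},\qquad \omega(y)=\min\{|y|^{-b},|y|^{-2}\}.
\]

\subsection{Bounds on the Orbitals}

Let $\cD$ be the space of all $f\in\gh$ with bounded spectral support and $|x|f\in L^2$. It contains the eigenfunctions. For $\gamma>0$ the commutator $[D,x]$ is bounded, so that $\|xe^{\ri sD}\phi\|\le\|x\phi\|+C|s|\|\phi\|$. For $\gamma=0$ the same holds for $e^{\ri sh}$, with $\|\phi\|_{H^1}$ in the last term. By Fourier inversion, smooth compactly supported functions of $D$, respectively $h$, map $C_0^\infty$ and $\cD$ into the domain of $|x|$. Hence $\cD$ is dense in $\gh$ and invariant under smooth functions of $h$.

\begin{lemma}\label{orb}
\textup{(i)} If $f$ is in the domain of $h^2$, then $|f(x)|\le C(1+\gamma/|x|)\|(h+2)^2f\|$. Consequently, for $L\ge0$,
\begin{equation}\label{ker}
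\tr\I(h\le L)(x,x)\le C_L(1+\gamma/|x|)^2 .
\end{equation}
\textup{(ii)} If $f\in\cD$, then $\|V_ye^{\ri sh}f\|\le C(w(y)+\omega(y))$, locally uniformly in $s$.

\noindent\textup{(iii)} If $u$ is an eigenfunction, then $\|(V_y-w(y))u\|\le C\omega(y)$.
\end{lemma}

\begin{proof}
(i) For $\gamma=0$ the domain of $h$ is $H^2\subset L^\infty$. Let $\gamma>0$ and $r=|x|\le1$. Rescale the annulus $\mathcal A=\{r/2<|x'|<2r\}$ to unit size. Then $rD$ becomes an elliptic operator whose coefficients are bounded, with all derivatives, uniformly in $r$. Interior regularity and Sobolev's inequality give
\[
|f(x)|\le Cr^{-3/2}\big(\|f\|_{L^2(\mathcal A)}+r\|Df\|+r^2\|D^2f\|\big).
\]
By \eqref{kato}, $\|f\|_{L^2(\mathcal A)}\le Cr^{1/2}\|(h+2)f\|$. For $|x|\ge1$ use the ball of radius $\frac12$ about $x$. The bound \eqref{ker} follows because each diagonal entry of the kernel is the squared norm of an evaluation functional on the range of the projection.

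(ii) Let $|y|\le1$. By (i), $\|V_yf\|^2\le C+C\gamma\int|x|^{-2}|x-y|^{-2}\rd x\le C/|y|$. For $|y|\ge1$ use $|y|V_y\le1+|x|V_y$ and Hardy's inequality:
\[
|y|\,\|V_yf\|\le\|f\|+2\|\nabla(|x|f)\|\le C\big(\|f\|+\||x|f\|+\||x|hf\|\big).
\]
In the last step we expressed $\alpha\cdot pf$, respectively $\Delta f$, by $hf$, $f$, and $f/|x|$. All norms which occur remain locally bounded in $s$ when $f$ is replaced by $e^{\ri sh}f$.

(iii) For $|y|\le1$ use (ii) and $w\le C\omega$. For $|y|\ge1$ we have $|V_y-w(y)|\le|x|V_y/|y|$, and $\||x|V_yu\|\le C/|y|$ by the exponential decay of $u$.
\end{proof}

\subsection{The Number of Slow States in a Ball}

Let $\I_R$ be the characteristic function of $\{|x|\le R\}$.

\begin{lemma}\label{count}
For $R\ge1$ and $0\le\delta\le1$,
\[
\tr\big(\I_R\,\I(h\le\delta)\big)\le C\big(R^{3/2}+R^3\delta^{3/2}\big).
\]
\end{lemma}

\begin{proof}
Let $e=\max\{\delta,1/R\}$. The eigenvalues below $-e$ contribute at most $CR^{3/2}$. Let $f$ be a unit vector in the range of $\I(|h|\le e)$. Away from the origin, with $h$ read as a differential expression,
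\[
-\Delta f=2(h+|x|^{-1})f+\gamma^2(h+|x|^{-1})^2f .
\]
The term $\gamma^2[h,|x|^{-1}]$ is a multiplication operator of size at most $|x|^{-2}$. Hence $\|\Delta f\|_{L^2(|x|>r/2)}\le C(e+1/r)$ for $r\ge1$. Let $|x|=r$. Sobolev's inequality on the ball about $x$ of radius $\ell=\frac12(e+1/r)^{-1/2}\le r/2$ gives
\[
|f(x)|^2\le C\big(\ell^{-3}+\ell\,(e+1/r)^2\big)\le C(e+1/r)^{3/2}.
\]
The same bound follows for the diagonal of the kernel of $\I(|h|\le e)$. Integrate it over $1\le|x|\le R$, and use \eqref{ker} for $|x|\le1$.
\end{proof}

Taking $\delta=0$, and using \eqref{ker} near the origin, we obtain
\begin{equation}\label{finite}
\int\omega\rho^H<\infty .
\end{equation}
By Lemma \ref{orb}(iii) the first integral in \eqref{S} converges absolutely. So does the second, since $|P(x,y)|^2\le\rho^H(x)\rho^H(y)$ and $|u|\sqrt{\rho^H}\in L^{6/5}$.

\section{Upper Bound on the Number of Electrons near the Nucleus}\label{s3}

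In this section $n=O(Z)$, and inequalities are between quadratic forms on $\bigwedge^n\gh$. On this space we put
\[
\hH=H-E_n+1,\qquad\|\Phi\|_+^2=\langle\Phi,\hH\Phi\rangle .
\]

\subsection{Removing the Fast Electrons}

\begin{lemma}\label{En}
We have $-Cn^{1/3}\le E_n\le0$ and $0\le E_n-E_{n+1}\le C(n+1)^{-2/3}$.
\end{lemma}

\begin{proof}
The lower bound follows from $\cV\ge0$. The monotonicity of $E_n$ is part of the HVZ theorem; see Matte and Stockmeyer \cite{MaS} for the Furry picture. Summing the Hamiltonians of all $n$-electron subsystems of $n+1$ electrons gives
\[
(n+1)E_n\le n\,\dG(h)+(n-1)g\cV\le nH .
\]
Thus $E_n-E_{n+1}\le-E_{n+1}/(n+1)$.
\end{proof}

The next estimate is the key to the proof. Its right side involves only the excitation energy, although $|E_n|$ diverges.

\begin{lemma}\label{fast}
For $0<\delta\le1$,
\[
\dG\big(h\,\I(h>\delta)\big)\le C\big(H-E_n+\delta^{-1}\big).
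\]
\end{lemma}

\begin{proof}
Since $\dG(hP)\ge-Cn^{1/3}$ and $E_n\le0$, we have
\begin{equation}\label{base}
\dG\big(h(1-P)\big)+g\cV\le H-E_n+CZ^{1/3}.
\end{equation}
This proves the claim if $\delta\le C_1Z^{-1/3}$, where $C_1$ will be chosen below. Assume the opposite.

Let $\chi=\I(h\le\delta)$ and $q=1-\chi$. We identify $\cF(\gh)$ with $\cF(\chi\gh)\otimes\cF(q\gh)$, as in the method of geometric localization \cite{Le}. The Hamiltonian of the slow electrons acts on the first factor, which contains at most $n$ electrons. By Lemma \ref{En},
\begin{equation}\label{slow}
\dG(\chi h)+g\sum_{i<j}\chi_i\chi_jV_{ij}\chi_i\chi_j\ge\min_{m\le n}E_m=E_n,
\end{equation}
where $V_{ij}=|x_i-x_j|^{-1}$. Write $\chi_i\chi_j=1-q_i\chi_j-\chi_iq_j-q_iq_j$. For $0<\lambda\le1$ the Schwarz inequality gives
\begin{equation}\label{schwarz}
\sum_{i<j}\chi_i\chi_jV_{ij}\chi_i\chi_j\le(1+\lambda)\cV+\frac6\lambda\Big(\sum_{i\ne j}q_i\chi_jV_{ij}q_i\chi_j+\sum_{i<j}q_iq_jV_{ij}q_iq_j\Big).
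\end{equation}

In the first sum in the bracket, fix $i$ and the position $y=x_i$. The wave function is still antisymmetric in the other variables. Split $V_y$ at the distance $\ell=Z^{1/3}$ from $y$. The Pauli principle, \eqref{ker}, and Newton's theorem give
\[
\dG(\chi V_y\chi)\le\int_{|x-y|<\ell}\frac{\tr\chi(x,x)}{|x-y|}\,\rd x+\frac n\ell\le C\big(Z^{2/3}+|y|^{-1}\big).
\]
The second sum acts on $\cF(q\gh)$. Here we use that
\[
\sum_{i<j}V_{ij}\le Cm^{2/3}\sum_i|p_i|
\]
for $m$ fermions with a bounded number of spin states (Lieb and Thirring \cite{LT}, Lieb and Yau \cite{LY}). By \eqref{kato} the bracket in \eqref{schwarz} is therefore at most
\[
CZ^{2/3}\dG(q(h+2))\le CZ^{2/3}\delta^{-1}\dG(qh).
\]
Inserting this into \eqref{slow} yields
\[
E_n\le H-\dG(qh)+\lambda g\cV+\frac{C_2Z^{-1/3}}{\lambda\delta}\,\dG(qh).
\]
Choose $C_1=2C_2$ and $\lambda=C_1Z^{-1/3}/\delta\le1$. The last term becomes $\frac12\dG(qh)$. By \eqref{base}, $\lambda g\cV\le H-E_n+C/\delta$. The claim follows.
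\end{proof}

\subsection{Estimate on the Electric Potential}

\begin{corollary}\label{ball}
For $R\ge1$,
\begin{gather}
\dG(\I_R)\le CR^{12/7}\hH,\qquad\dG(\omega)\le C\hH,\qquad\dG(\omega(1-\I_R))\le CR^{-2/7}\hH,\label{c1}\\
\dG(w\I_R)\le CR^{5/7}\hH,\qquad W\le CZ^{5/12}\hH .\label{c2}
\end{gather}
\end{corollary}

\begin{proof}
On $\gh$ we have $\I_R\le2\chi\I_R\chi+2q$. Lemmas \ref{count} and \ref{fast} give
\[
\dG(\I_R)\le C\big(R^{3/2}+R^3\delta^{3/2}+\delta^{-2}\big)\hH .
\]
Take $\delta=R^{-6/7}$. The same splitting with $\delta=1$, together with \eqref{kato} and \eqref{ker}, shows that $\dG(\omega\I_1)\le C\hH$. Recall that $w\I_1\le C\omega$. Summation over dyadic shells now gives \eqref{c1} and the first bound in \eqref{c2}. Finally, $W\le\dG(w\I_R)+n/R$, and we take $R=Z^{7/12}$.
\end{proof}

The next lemma says that only finitely many orbitals matter in the presence of the weight $\omega$.

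\begin{lemma}\label{compact}
For every $\eta>0$ there is an operator $F:\gh\to L^2$ of finite rank, independent of $Z$ and $n$, such that $G=\omega^{1/2}-F$ satisfies
\[
\dG(G^*G)\le\eta^2\hH,\qquad\|GP\|_{\rm HS}\le\eta .
\]
\end{lemma}

\begin{proof}
Let $0\le\vartheta\le1$ be smooth, equal to one on $(-\infty,1]$ and to zero on $[2,\infty)$. For $L\ge1$ write
\[
\omega^{1/2}=\omega^{1/2}(1-\I_R)+\omega^{1/2}\I_R\big(1-\vartheta(h/L)\big)+\omega^{1/2}\I_R\vartheta(h/L)=:G_1+G_2+G_3 .
\]
For large $R$ the operator $G_1$ is small in both senses, by \eqref{c1} and \eqref{finite}. Next, $G_2P=0$. Since $\omega\le L^{1/2}+L^{-1/2}|y|^{-2b}$, \eqref{kato} gives $G_2^*G_2\le CL^{-1/2}h\,\I(h>1)$. Hence $\dG(G_2^*G_2)\le CL^{-1/2}\hH$ by Lemma \ref{fast}. Finally, $G_3$ is a Hilbert--Schmidt operator by \eqref{ker}. Choose $F$ close to $G_3$ in this norm and use the Pauli bound $\dG(X^*X)\le\|X\|^2_{\rm HS}$.
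\end{proof}

\section{Reduction to the Bohr Atom}\label{s4}

From now on all particle numbers differ from $N$ by a bounded amount. A \emph{polynomial} is a polynomial in finitely many operators $a(f)$, $a^*(f)$ with $f\in\gh$ independent of $Z$. We call it \emph{regular} if all these $f$ lie in $\cD$.

\subsection{Estimate on Commutators}

\begin{lemma}\label{comm}
For every regular polynomial $X$,
\[
\|X\Phi\|_+\le C\|\Phi\|_+,\qquad g\,|\langle\Theta,[X,\cV]\Phi\rangle|\le CZ^{-7/12}\|\Theta\|_+\|\Phi\|_+ .
\]
For $e^{\ri s\dG(h)}Xe^{-\ri s\dG(h)}$ these bounds hold locally uniformly in $s$.
\end{lemma}

\begin{proof}
It suffices to treat $a(f)$ and $a^*(f)$ with $f\in\cD$, $\|f\|=1$. By \eqref{aV}, Lemma \ref{orb}(ii), and the Schwarz inequality,
\[
|\langle\Theta,[a(f),\cV]\Phi\rangle|\le\int\|V_yf\|\,\|a_y\Theta\|\,\|a_y\Phi\|\,\rd y\le CZ^{5/12}\|\Theta\|_+\|\Phi\|_+ .
\]
In the last step we applied Corollary \ref{ball} to $\dG(w+\omega)$. Taking adjoints gives the same bound for $a^*(f)$.

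The operator $M=a(f)+a^*(f)$ is self-adjoint and $M^2=1$. It preserves the form domain of $H$, which is that of $\dG(h+2)$. Therefore
\[
\langle M\Phi,HM\Phi\rangle=\langle\Phi,H\Phi\rangle+\langle M\Phi,[H,M]\Phi\rangle .
\]
The commutator $[\dG(h),M]$ is bounded. With the first part and Lemma \ref{En} we obtain
\[
\|M\Phi\|_+^2\le C\|\Phi\|_+^2+C\|M\Phi\|_+\|\Phi\|_+ .
\]
If $\Phi$ has a fixed particle number, then $\|M\Phi\|_+^2=\|a(f)\Phi\|_+^2+\|a^*(f)\Phi\|_+^2$. This proves the first bound.
\end{proof}

\subsection{The State near the Nucleus}

Let $\Omega$ be the state in which all bound orbitals are filled and the continuum is empty (Appendix \ref{fock}).

\begin{proposition}\label{state}
Let $\Psi$ be admissible. Then $a^*(Pf)\Psi\to0$ and $a((1-P)f)\Psi\to0$ for all $f\in\gh$. For every norm limit $X$ of polynomials,
\[
\langle\Psi,X\Psi\rangle\to\langle\Omega,X\Omega\rangle .
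\]
\end{proposition}

For the density and the one-particle density matrix of ground states, statements of this kind are forms of the strong Scott conjecture \cite{ILS,IS,MS}.

\begin{proof}
For a regular polynomial $X$, Lemma \ref{comm}, \eqref{adm}, and the Schwarz inequality give $\langle X\Psi,(H-E_N)\Psi\rangle\to0$. Let $u$ be a normalized eigenfunction. Commuting $H$ with $a^*(u)$ and using Lemmas \ref{En} and \ref{comm}, we find
\[
-CN^{-2/3}\le\langle a^*(u)\Psi,(H-E_N)a^*(u)\Psi\rangle=\varepsilon_u\|a^*(u)\Psi\|^2+o(1).
\]
Since $\varepsilon_u<0$, it follows that $a^*(u)\Psi\to0$.

In the same way, for $f\in\cD$,
\[
0\le\langle a(f)\Psi,(H-E_N)a(f)\Psi\rangle=-\langle a(f)\Psi,a(hf)\Psi\rangle+o(1).
\]
If $f$ has spectral support in $[e,e+\eta]$ with $e>0$, then $\|(h-e)f\|\le\eta\|f\|$, and hence
\[
\limsup\|a(f)\Psi\|\le\eta\|f\|/e .
\]
Now let $f\in\cD$ have compact spectral support in $(0,\infty)$. A smooth partition of unity splits $f$ into $O(1/\eta)$ such pieces $f_j$ with $\sum\|f_j\|^2\le\|f\|^2$. Thus $\limsup\|a(f)\Psi\|\le C\eta^{1/2}$ for every $\eta>0$.

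The vectors considered span dense subspaces of $P\gh$ and $(1-P)\gh$, which proves the first claim. For a polynomial $X$, move all factors $a^*(Pf)$ and $a((1-P)f)$ to the right and their adjoints to the left. Only the constant term survives in the limit, and it equals $\langle\Omega,X\Omega\rangle$. The extension to norm limits is immediate.
\end{proof}

\subsection{The Interaction of the Vacancies with the Atom}

Fix $\xi\in\gE$ with $K\xi=\kappa\xi$, write $A=A(\xi)$, and define the form
\begin{equation}\label{Y}
Y=[A,\cV]-kAW-\kappa A .
\end{equation}
Put $H'=H-kgW$. Since $[\dG(h),A]=-\varepsilon A$, we have
\begin{equation}\label{inter}
HA-AH'+(\varepsilon+g\kappa)A=-gY .
\end{equation}

\begin{lemma}\label{local}
For every $\eta>0$ there is a regular polynomial $X$, lowering the particle number by $k$, such that
\begin{align}
|\langle\Theta,(Y-X)\Phi\rangle|&\le\eta\|\Theta\|_+\|\Phi\|_+,\label{l1}\\
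|\langle A(\xi')\Omega,X\Omega\rangle|&\le\eta\|\xi'\|\qquad\text{for all }\xi'\in\gE.\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction. By \eqref{aV} and $Wa(u)=a(u)W-a(wu)$,
\[
[a(u),\cV]=a(u)W-a(wu)+J(u),
\]
where
\[
\langle\Theta,J(u)\Phi\rangle=-\int\big\langle\omega(y)^{1/2}a_y\Theta,\ a(z_y)\,\omega(y)^{1/2}a_y\Phi\big\rangle\,\rd y,\qquad z_y=\frac{(V_y-w(y))u}{\omega(y)} .
\]
By Lemma \ref{orb}(iii), $\sup_y\|z_y\|<\infty$.

Take $F=\sum_i|\phi_i\rangle\langle f_i|$ from Lemma \ref{compact}, with $\eta\le1$. On both sides replace $\omega(y)^{1/2}a_y$ by $\sum_i\phi_i(y)a(f_i)$. This turns $J(u)$ into the cubic polynomial
\[
J_F(u)=-\sum_{i,j}a^*(f_i)\Big(\int\phi_i(y)^*\phi_j(y)\,a(z_y)\,\rd y\Big)a(f_j).
\]
By \eqref{Xa}, \eqref{c1}, and Lemma \ref{compact},
\begin{equation}\label{JF}
|\langle\Theta,(J(u)-J_F(u))\Phi\rangle|\le C\eta\|\Theta\|_+\|\Phi\|_+ .
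\end{equation}
If $\Theta,\Phi\in\cF(P\gh)$, the left side is also at most $C\eta\|\Theta\|\|\Phi\|$, whatever the particle number. This follows from the Pauli bound, \eqref{finite}, and $\|GP\|_{\rm HS}\le\eta$.

The operator $A$ is a finite linear combination of products $a(u_1)\cdots a(u_k)$ with eigenfunctions $u_i$. Expand $[A,\cV]$ by the Leibniz rule and move each $W$ to the right. The resulting term $kAW$ cancels in \eqref{Y}. What remains is a polynomial and finitely many terms
\[
a(u_1)\cdots J(u_i)\cdots a(u_k).
\]
Replace $J$ by $J_F$, and then approximate all orbitals by elements of $\cD$. After a change of $\eta$, \eqref{JF} and Lemma \ref{comm} give a regular polynomial $X$ which satisfies \eqref{l1}. It also satisfies
\begin{equation}\label{l3}
|\langle\Theta,(Y-X)\Phi\rangle|\le\eta\|\Theta\|\|\Phi\|\qquad\text{for }\Theta,\Phi\in\cF(P\gh).
\end{equation}

To prove \eqref{l2}, let $\Omega_m$ be the Slater determinant of $P_m=\I(h<-1/m)$, where $m$ is so large that $\gE\subset\bigwedge^kP_m\gh$. Let $S_m$ be given by \eqref{S} with $P$ replaced by $P_m$. The Hartree--Fock potential of $\Omega_m$ is then $S_m+\tr(P_mw)$. Put $e_m=\langle\Omega_m,\cV\Omega_m\rangle$ and $\Theta_m=A(\xi')\Omega_m$. Wick's theorem gives the usual formula for holes in a closed shell,
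\[
\langle\Theta_m,\cV A\Omega_m\rangle=\Big\langle\xi,\Big(e_m-k\tr(P_mw)-\sum_i(S_m)_i+\sum_{i<j}V_{ij}\Big)\xi'\Big\rangle .
\]
Since $A^*\Theta_m=\langle\xi',\xi\rangle\Omega_m$, we also have
\[
\langle\Theta_m,A(\cV-kW-\kappa)\Omega_m\rangle=\big(e_m-k\tr(P_mw)-\kappa\big)\langle\xi,\xi'\rangle .
\]
Subtracting, and using dominated convergence in \eqref{S}, we obtain
\[
\lim_{m\to\infty}\langle\Theta_m,Y\Omega_m\rangle=\langle\xi,(K-\kappa)\xi'\rangle=0 .
\]
On the other hand, $\langle\Theta_m,X\Omega_m\rangle\to\langle A(\xi')\Omega,X\Omega\rangle$, because $P_m\to P$ strongly. Thus \eqref{l3} implies \eqref{l2}.
\end{proof}

\section{Finishing the Proof}\label{s5}

\subsection{Proof of Theorem \ref{t2}}

The convergence of the norm follows from Proposition \ref{state}. For \eqref{shell} we may assume that $K\xi=\kappa\xi$.

By \eqref{c2}, $H'$ has the same form domain as $H$ for large $Z$. Put $\Psi_t=e^{-\ri tH'}\Psi$. Conservation of $H'$ and \eqref{c2} give
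\begin{equation}\label{excess}
\sup_t\langle\Psi_t,(H-E_N)\Psi_t\rangle\le2\langle\Psi,(H-E_N)\Psi\rangle+CZ^{-7/12}.
\end{equation}
So $\Psi_{t_Z}$ is admissible for any choice of times $t_Z$. In other words, Proposition \ref{state} holds for $\Psi_t$ uniformly in $t$.

Let $\Theta\in\bigwedge^{N-k}\gh$ with $\|\Theta\|_+\le1$. For an operator or form $M$ write
\[
\langle M\rangle_t=e^{\ri t(\varepsilon+g\kappa)}\langle e^{-\ri tH}\Theta,M\Psi_t\rangle .
\]
All estimates below are uniform in $\Theta$ and in $|t|\le\tau Z$. By \eqref{inter},
\begin{equation}\label{duh}
\langle A\rangle_t-\langle A\rangle_0=-\ri g\int_0^t\langle Y\rangle_{t'}\,\rd t' .
\end{equation}
We show that this tends to zero. Fix $\eta>0$. By \eqref{l1} we may replace $Y$ by $X$ at the cost of $C\tau\eta$. For $T>0$ define
\begin{gather*}
X(s)=e^{\ri s\varepsilon}e^{\ri s\dG(h)}Xe^{-\ri s\dG(h)},\\
X_T=\frac1T\int_0^TX(s)\,\rd s,\qquad M_T=\int_0^T\Big(1-\frac sT\Big)X(s)\,\rd s .
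\end{gather*}
Integration by parts gives $\ri([\dG(h),M_T]+\varepsilon M_T)=X_T-X$. Therefore
\[
\frac{\rd}{\rd t}\langle M_T\rangle_t=\langle X_T-X\rangle_t+\ri g\big\langle[\cV,M_T]+kM_TW+\kappa M_T\big\rangle_t .
\]
For fixed $\eta$ and $T$ the last term is $O(Z^{-7/12})$, by Lemma \ref{comm} and \eqref{c2}. Since $M_T$ is bounded and $g|t|\le\tau$, it follows that
\[
g\int_0^t\langle X-X_T\rangle_{t'}\,\rd t'=O(Z^{-7/12}).
\]
Moreover, $|\langle X_T\rangle_t|\le\|X_T\Psi_t\|\to\|X_T\Omega\|$ by Proposition \ref{state}.

Let $\mathcal L$ be the excitation energy of the Bohr atom (Appendix \ref{fock}). Then $X(s)\Omega=e^{\ri s(\mathcal L+\varepsilon)}X\Omega$. By the mean ergodic theorem, $X_T\Omega$ converges, as $T\to\infty$, to the projection of $X\Omega$ onto $\ker(\mathcal L+\varepsilon)$. The vector $X\Omega$ has components with $j$ electrons in the continuum and $j+k$ holes. If $j\ge1$, then $\mathcal L$ has no eigenvectors in this sector, because $h$ has none in $(1-P)\gh$. If $j=0$, the kernel is $A(\gE)\Omega$. Hence $\lim_{T\to\infty}\|X_T\Omega\|\le\eta$ by \eqref{l2}.

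Letting first $Z\to\infty$, then $T\to\infty$, and then $\eta\to0$, we conclude that \eqref{duh} tends to zero. Its left side equals $\langle\Theta,\Xi_t\rangle$, where
\[
\Xi_t=e^{\ri t(\varepsilon+g\kappa)}e^{\ri tH}A\Psi_t-A\Psi .
\]
By Lemma \ref{comm} and \eqref{excess}, $\|\Xi_t\|_+\le C$. We may therefore take $\Theta=\Xi_t/C$ and obtain $\|\Xi_t\|\to0$ uniformly for $|t|\le\tau Z$. Since $A(\cdot)$ is antilinear, this is \eqref{shell}. \qed

\subsection{Proof of Theorem \ref{t1} for Atoms}

The norms tend to one by Proposition \ref{state}. Apply Theorem \ref{t2} with $k=1$ to $u$ and to $v$. The state $\Psi_t$ is the same in both cases. Thus, uniformly for $|t|\le\tau Z$,
\begin{equation}\label{one}
e^{-\ri tH}a(u)\Psi=e^{\ri t(\varepsilon_u+gs_u)}a(u)\Psi_t+o(1),
\end{equation}
and likewise for $v$. Since $u\perp v$, Proposition \ref{state} gives
\[
a^*(u)a(v)a(u)\Psi_t=-a(v)\big(1-a(u)a^*(u)\big)\Psi_t=-a(v)\Psi_t+o(1).
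\]
Combining these three relations yields \eqref{osc}. \qed

\subsection{Proof of Theorem \ref{t1} for Molecules}

Now $\gamma=0$. In the definitions of $H$, of $E_n$, and of admissibility, $h$ is replaced by
\[
h_U=h+U,\qquad U=-\sum_jz_jV_{R_j},
\]
where $0\le z_j\le C$ and, in our units, $\min_j|R_j|/Z^{1/2}\to\infty$. The objects $P$, $S$, $\cD$, and $\Omega$ keep their meaning.

We first check Section \ref{s3} for $h_U$. By Hardy's inequality the form norms and the operator norms of $h_U+C$ and $1+p^2$ are equivalent, uniformly in the $R_j$. This gives \eqref{kato}, with $h_U+C$ on the right, and \eqref{ker}. By the Cwikel--Lieb--Rozenblum bound, $h_U$ has at most $C\delta^{-3/2}$ eigenvalues below $-\delta$. The proof of Lemma \ref{count} applies if $r$ denotes the distance to the nearest nucleus. No other property of $h$ was used for Lemmas \ref{En} and \ref{fast} or Corollary \ref{ball}, apart from the HVZ theorem, which holds for molecules as well.

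Lemma \ref{compact} holds for large $Z$ with $F$ chosen as before. Indeed, $\omega^{1/2}\I_R(1+p^2)^{-1}$ is a Hilbert--Schmidt operator, and $\vartheta(h_U/L)(1+p^2)$ is uniformly bounded and converges strongly to $\vartheta(h/L)(1+p^2)$. Hence $\omega^{1/2}\I_R\vartheta(h_U/L)\to G_3$ in Hilbert--Schmidt norm.

In Sections \ref{s4} and \ref{s5} the only new terms are commutators $[a(f),\dG(U)]=a(Uf)$. For $f\in\cD$ they tend to zero in norm by Lemma \ref{orb}(ii). This suffices for Lemma \ref{comm}, for Proposition \ref{state}, and for the derivative of $\langle M_T\rangle_t$. In \eqref{inter} we need more, and Lemma \ref{orb}(iii) provides it:
\[
\|(U-U(0))u\|\le C\max_j|R_j|^{-2}=o(g).
\]
So \eqref{inter} holds, up to $o(g)$ in norm, with $\varepsilon+kU(0)$ in place of $\varepsilon$. We include $kU(0)=o(1)$ in the phase of $\langle\,\cdot\,\rangle_t$ and obtain \eqref{one} with the additional factor $e^{\ri tU(0)}$. This factor is the same for $u$ and $v$ and cancels in \eqref{osc}. \qed

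\section{The Binding Energies}

We now prove Theorem \ref{t3}. In view of \eqref{one} we must show that $W$ is nearly constant on states of low energy. This is the only place where asymptotic formulas for $E_Z$ enter.

\begin{lemma}\label{Wconst}
On $\bigwedge^Z\gh$ we have
\begin{align}
\pm(W-v_0Z^{1/3})&\le CZ^{5/17}\hH&&\text{if }0<\gamma<1,\label{w1}\\
\pm(W-v_0Z^{1/3}+1)&\le Z^{1/2}(H-E_Z)+o(1)&&\text{if }\gamma=0.\label{w2}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma>0$, and let $\rho$ and $\mathsf D$ be as in Appendix \ref{TF}. Let $\zeta$ be the uniform probability density on the unit ball and put $\varrho=\sum_i\zeta(\cdot-x_i)$. By Newton's theorem,
\[
\cV\ge\mathsf D[\varrho]-CZ=\mathsf D[\varrho-\rho]+\dG(\zeta*\rho*|\cdot|^{-1})-\mathsf D[\rho]-CZ .
\]
Since $\rho\le C|y|^{-3/2}$, convolution with $\zeta$ changes $\rho*|\cdot|^{-1}$ by at most a constant. Hence \eqref{HSb} gives $\mathsf D[\varrho-\rho]\le CZ\hH$.

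For $R\ge1$ the function $w_R=1/\max\{|y|,R\}$ is the potential of a unit charge with Coulomb energy $1/(2R)$. The Schwarz inequality for $\mathsf D$ therefore gives
\[
\pm\Big(\dG(\zeta*w_R)-\int w_R\rho\Big)\le C(Z/R)^{1/2}\hH .
\]
Furthermore,
\[
0\le w-\zeta*w_R\le w\I_{R+1},\qquad 0\le v_0Z^{1/3}-\int w_R\rho\le CR^{1/2}.
\]
By \eqref{c2} the total error is at most $C(R^{5/7}+(Z/R)^{1/2})\hH$. The choice $R=Z^{7/17}$ gives \eqref{w1}.

Let $\gamma=0$. Then $Z^2H\mp jZW$ is the Hamiltonian, in Hartree, of $Z$ electrons and a nucleus of charge $Z\pm j$. Let $j\le Z^{2/3}$ be a positive integer. By \eqref{FSb} and the monotonicity of the energy in the electron number, this operator is at least $e(Z\pm j)-o(Z^{5/3})$. Also $Z^2E_Z=e(Z)+o(Z^{5/3})$, and
\[
e(Z\pm j)-e(Z)=\pm j\big(-v_0Z^{4/3}+Z+O(Z^{2/3})\big)+O(j^2Z^{1/3}).
\]
Dividing by $jZ$, we find
\[
\pm(W-v_0Z^{1/3}+1)\le\frac Zj(H-E_Z)+C\frac j{Z^{2/3}}+o(1)\frac{Z^{2/3}}j+CZ^{-1/3}.
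\]
Choose $j\ge Z^{1/2}$ such that $j/Z^{2/3}$ tends to zero sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\mu=v_0Z^{1/3}$ if $\gamma>0$ and $\mu=v_0Z^{1/3}-1$ if $\gamma=0$. With $k=1$,
\[
\frac{\rd}{\rd t}\,e^{-\ri tg\mu}\langle e^{-\ri tH}\Psi,\Psi_t\rangle=\ri g\,e^{-\ri tg\mu}\langle e^{-\ri tH}\Psi,(W-\mu)\Psi_t\rangle .
\]
By Lemma \ref{Wconst} and \eqref{excess}, the modulus of the right side is at most $g\lambda_Z$. Here $\lambda_Z=CZ^{5/17}$ if $\gamma>0$, and $\lambda_Z=o(1)$ if $\gamma=0$. Moreover,
\[
\|e^{-\ri tH}\Psi-e^{-\ri tE_Z}\Psi\|^2\le2|t|\langle\Psi,(H-E_Z)\Psi\rangle=o(g|t|).
\]
Together with \eqref{one} this gives, uniformly for $|t|\le\tau Z$,
\[
\big|\langle a(u)\Psi,e^{-\ri t(H-E_Z+\varepsilon_u+gs_u+g\mu)}a(u)\Psi\rangle-1\big|\le(2g|t|\lambda_Z)^{1/2}+o(1).
\]
For $\gamma=0$ put $t=xZ$. The characteristic function of $(B_u+\varepsilon_uZ^2+(s_u+\mu)Z)/Z$ then tends to one, which is \eqref{b2}. For $\gamma>0$ put $t=xZ^{12/17}$. The right side becomes $C|x|^{1/2}+o(1)$. By L\'evy's truncation inequality, $(B_u+\varepsilon_uZ^2+\mu Z)/Z^{22/17}$ is bounded in probability. This is \eqref{b1}.
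\end{proof}

\section{Comparison with the Empirical Laws}

For the $K\alpha$ line, $u=1s$ and $v=2p$, and for $\gamma=0$ formula \eqref{law} reads $\frac38(Z-\sigma)^2$. The difference $s_u-s_v$ is a convergent sum over the sh ells contained in $P$, in which $w$ cancels. From the standard hydrogenic Slater integrals, the shells $n=1,2$ contribute
\begin{align*}
&\Big(\frac58+\frac{34}{81}-\frac{16}{729}+\frac{118}{81}-\frac{112}{2187}\Big)\\
&\qquad-\Big(\frac{118}{243}-\frac{112}{6561}+\frac{166-15+465-18}{512}\Big)\approx0.792
\end{align*}
to $s_{1s}-s_{2p}$. They thus contribute $1.06$ to $\sigma$. Moseley's value, obtained for $20\le Z\le30$, is $\sigma\approx1$. The higher shells also contribute to the limit $Z\to\infty$, and we have not evaluated the full sum.

The theorems account for several other regularities. The limiting $\sigma$ is the same for all admissible states and, for $\gamma=0$, in all the molecules considered. In this sense the lines are characteristic of the element. For $\gamma>0$, levels with equal $n$ and different $j$ are split at order $Z^2$ according to Sommerfeld's formula. Levels such as $2s_{1/2}$ and $2p_{1/2}$, which are degenerate for one electron, differ by $(s_v-s_u)Z+o(Z)$. This is Hertz's law of screening doublets \cite{He}. Finally, Theorem \ref{t3} shows that \eqref{moseley} fails for the binding energies themselves: there $\sigma$ would have to grow like $Z^{1/3}$.

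Our results concern fixed shells and give no rate for the remainder $o(Z)$. In particular, they do not resolve the Auger width of a vacancy, which is expected to be of order one Hartree. The Hamiltonian contains neither the Breit interaction nor the radiation field. For $\gamma>0$ both are expected to contribute at order $Z$, with coefficients which vanish as $\gamma\to0$.

\appendix

\section{Second Quantization}\label{fock}

We regard $\cF(\gh)$ as a subspace of the Fock space over the full spinor space $L^2$. The operator $a(f)$ is antilinear in $f$ and has norm $\|f\|$. On $\cF(\gh)$ it depends only on the projection of $f$ onto $\gh$. We write $\dG(X)=\sum_iX_i$. The Pauli principle says that $\dG(X)\le\tr X$ for $X\ge0$.

For an $n$-electron state put $a_y\Phi=\sqrt n\,\Phi(y,\cdot)$; spinor indices are summed together with the integration over $y$. For an operator $X$ from $\gh$ to $L^2$,
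\begin{equation}\label{Xa}
\int\|\sqrt n\,(X_1\Phi)(y,\cdot)\|^2\,\rd y=\langle\Phi,\dG(X^*X)\Phi\rangle .
\end{equation}
The integrand contains the vector $\omega(y)^{1/2}a_y\Phi$ if $X=\omega^{1/2}$, and $\phi(y)a(f)\Phi$ if $X=|\phi\rangle\langle f|$. The anticommutation relations give, for $f\in\cD$ and $\Theta,\Phi$ in the form domain,
\begin{equation}\label{aV}
\langle\Theta,[a(f),\cV]\Phi\rangle=-\int\langle a_y\Theta,a(V_yf)a_y\Phi\rangle\,\rd y .
\end{equation}

The Bohr atom is the Fock representation of the anticommutation relations over $\gh$ whose vacuum $\Omega$ satisfies
\[
a^*(Pf)\Omega=a((1-P)f)\Omega=0 .
\]
In it $a(Pf)$ creates a hole and $a^*((1-P)f)$ creates an electron in the continuum. The free dynamics $a(f)\mapsto a(e^{\ri sh}f)$ is implemented by $e^{\ri s\mathcal L}$, where $\mathcal L\Omega=0$ and $\mathcal L$ is the sum of the energies $|h|$ of all holes and all continuum electrons.

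\section{Thomas--Fermi Theory and the Ground State Energy}\label{TF}

Let $E_{\rm TF}(1)Z^{7/3}$, with $E_{\rm TF}(1)\approx-0.768745$, be the Thomas--Fermi energy of the neutral atom in Hartree. Let $\rho$ be its Thomas--Fermi density in our units, and put
\[
\mathsf D[\rho]=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\rd x\,\rd y .
\]
By the Thomas--Fermi equation and the virial identities \cite{LS},
\[
\int\rho=Z,\qquad\rho(y)\le C|y|^{-3/2},\qquad\int\frac{\rho(y)}{|y|}\,\rd y=v_0Z^{1/3}.
\]

Let $0<\gamma<1$. Theorem 1 of Handrek and Siedentop \cite{HS} implies that $E_Z\le E_{\rm TF}(1)Z^{1/3}+C$. Their lower bound \cite[Section 3]{HS} shows that
\[
\tr\big((h+g\rho*|\cdot|^{-1})d\big)-g\mathsf D[\rho]\ge E_{\rm TF}(1)Z^{1/3}-C
\]
for all density matrices $0\le d\le1$ on $\gh$ with $\tr d\le Z$. (It is proved there for a smaller potential, from which an exchange hole has been removed.) Together these bounds give
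\begin{equation}\label{HSb}
\dG\big(h+g\rho*|\cdot|^{-1}\big)-g\mathsf D[\rho]\ge E_Z-C\quad\text{on }\textstyle\bigwedge^Z\gh .
\end{equation}

For $\gamma=0$ we use the theorem of Fefferman and Seco \cite{FS}; see also Ivrii \cite{Iv}, where spin and ions are included. There is a constant $c_{\rm DS}$ such that the ground state energy in Hartree of $n$ electrons and a nucleus of charge $Z$ is, for $Z\le n\le2Z$,
\begin{equation}\label{FSb}
e(Z)+o(Z^{5/3}),\qquad e(Z)=E_{\rm TF}(1)Z^{7/3}+\tfrac12Z^2-c_{\rm DS}Z^{5/3}.
\end{equation}

\end{document}
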